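\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{The 3/4 Conjecture for Fix-Free Codes With Large Alphabets or
Long Codewords and Any Number of Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the \(3/4\) conjecture for fix-free codes in full over every
sufficiently large alphabet. Over any alphabet, including the binary one,
we prove it whenever the shortest codeword length exceeds an absolute
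constant. The number of distinct lengths and their multiplicities are
unrestricted. In the same range, Kraft sums up to \(0.751\) are attainable
if each layer satisfies a natural quadratic inequality. The proof views a
fix-free code as a greedy matching between the starting and ending
positions of factors of a random word. We analyze this matching with
independent proposals and transfer the result to actual words, with an
error independent of the number of layers. At most one layer is left
without slack, and a biased thinning of the shorter layers makes room for
it exactly.
\end{abstract}

\begin{quote}\small\noindent\textbf{Keywords:}
Bifix codes, fix-free codes, greedy matching, Kraft inequality,
negative dependence, probabilistic method.
\end{quote}

\section{Introduction}

A set of words over a \(q\)-letter alphabet is fix-free (or bifix) if none
of its words begins or ends with another one. A message written in such a
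code can be parsed instantaneously from either end.

Suppose that \(\mu_n\) codewords of length \(n\) are prescribed for each
\(n\geq1\), with finitely many \(\mu_n\) nonzero. Write
\begin{equation}
 k_n=\mu_nq^{-n},\qquad K_n=k_1+\cdots+k_n,\qquad K_0=0,
\end{equation}
so that \(K_\infty\) is the Kraft sum. A prefix code with these
multiplicities exists exactly when \(K_\infty\leq1\). The \(3/4\)
conjecture states that a fix-free code exists whenever
\(K_\infty\leq3/4\). It was posed for \(q=2\) by Ahlswede, Balkenhol, and
Khachatrian~\cite{ABK} and for general \(q\) by Harada and
Kobayashi~\cite{HK}. These papers show that \(1/2\) is sufficient and that
no constant above \(3/4\) is.

Yekhanin raised the sufficient constant to \(5/8\) for binary
codes~\cite{Yekhanin}. The constant \(3/4\) has been reached under
restrictions on the shape of the distribution: widely separated
lengths~\cite{ABK,HK}, bounded multiplicities~\cite{KZ}, or a large Kraft
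mass on the first one or two levels~\cite{Yekhanin,DS}; see the
survey~\cite{Schnettler}. Another line of work restricts the number of
distinct lengths. Two lengths were settled in~\cite{HK}, and three binary
lengths by Congero and Zeger~\cite{CZ}, who control overlaps by a random
choice of codewords. The closest result to ours is that of Gao and
Shan~\cite{GS}, who treat three lengths for every \(q\) by a deterministic
matrix method. To our knowledge, the conjecture was not known in full for
any alphabet.

We remove the restriction on the number of lengths as soon as the shortest
level contains sufficiently many words to choose from.

\begin{theorem}[Main result]
\label{thm:main}
There is an absolute constant \(Q_0\) with the following property. Let
\(q\geq2\), let \(m\) be the least \(n\) with \(\mu_n>0\), and assume
\(q^m\geq Q_0\). If
\begin{equation}
 K_\infty\leq0.751\qquad\text{and}\qquad
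 k_n\leq(1-K_{n-1})^2\quad\text{for all }n,
 \label{eq:hyp}
\end{equation}
then some \(q\)-ary fix-free code has exactly \(\mu_n\) words of length
\(n\) for every \(n\). In particular, such a code exists whenever
\(K_\infty\leq3/4\).
\end{theorem}

The last assertion follows from \(3/4-t\leq(1-t)^2\). Since \(q^m\) is at
least \(q\) and at least \(2^m\), we obtain two consequences.

\begin{corollary}
The \(3/4\) conjecture is true for every \(q\geq Q_0\). For every
\(q\geq2\), it is true for all length distributions whose shortest length
is at least \(\log_2Q_0\).
\end{corollary}

The constant \(3/4\) remains optimal in this range
(Remark~\ref{rem:sharp}). The constant \(Q_0\) is effective but very large.
We do not settle the case \(q^m<Q_0\), where the three-length theorem
of~\cite{GS} is not superseded.

Besides the random selection of~\cite{CZ}, the proof draws on three known
ideas. Proposal probabilities are calibrated to give prescribed edge
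marginals, as in online contention resolution for
matchings~\cite{EFGT,MMG}. Correlations are controlled by the negative
dependence of balls in bins~\cite{DR}. The code is built one level at a
time, in the manner of the semi-random method~\cite{Rodl}.

Section~II relates codes to matchings, and Section~III solves the problem
for independent proposals. Section~IV transfers the solution to words.
Section~V treats the one length at which no approximation error can be
afforded, and Section~VI assembles the proof.

\section{Extension Counts and Greedy Matchings}

We first record two facts about the number of words that can be added to a
code. We then describe a rule that always produces a fix-free code.

\subsection{Extension counts}

Let \(\X=\{0,\ldots,q-1\}\). Throughout, \(x=(x_i)_{i\in\mathbb Z}\) is a
sequence of independent uniform letters, and
\(x(i,j)=x_{i+1}\cdots x_j\). For a finite set \(F\) of nonempty words, put
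\(K(F)=\sum_{w\in F}q^{-|w|}\) and \(F_n=F\cap\X^n\). A word is
\emph{available} for \(F\) if it has no proper prefix and no proper suffix
in \(F\). Let \(A_n(F)\) be the fraction of \(\X^n\) that is available.

Suppose that \(F\) is fix-free with all lengths below \(L\), and put
\[
 B_{ab}(F)=\PP\bigl(x(0,a)\in F,\ x(L-b,L)\in F\bigr),
 \qquad 1\leq a,b<L.
\]
Inclusion--exclusion gives \(A_L(F)=1-2K(F)+\sum_{a,b}B_{ab}(F)\). If
\(a+b\leq L\), the two factors are independent. Therefore
\begin{equation}
 A_L(F)=(1-K(F))^2+\sum_{a+b>L}\bigl(B_{ab}(F)-K(F_a)K(F_b)\bigr).
 \label{eq:identity}
\end{equation}
This is a form of the extension identity of~\cite{GS}. Also, a word \(w\)
blocks at most a fraction \(2q^{-|w|}\) of any longer level. Hence, for
any two sets \(F,F'\),
\begin{equation}
 A_n(F)\geq A_n(F')-2K(F\setminus F').
 \label{eq:stability}
\end{equation}

\subsection{The matching rule}

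Consider the bipartite graph with a \emph{row} \(i\) and a \emph{column}
\(j\) for all integers \(i,j\), and an edge \((i,j)\) of \emph{length}
\(j-i\) whenever \(i<j\). An edge may carry a \emph{primary mark}, a
\emph{secondary mark}, both, or neither. It is \emph{marked} if it carries
at least one. Marks will occur at only finitely many lengths.

\begin{definition}
An edge is \emph{proposed} if it has a secondary mark or is the shortest
edge of its row with a primary mark. By induction on length, a proposed
edge is \emph{accepted} if no shorter accepted edge shares its row or its
column.
\end{definition}

The accepted edges form a matching. Whether \((i,j)\) is accepted depends
only on the marks of the edges \((i',j')\) with \(i\leq i'<j'\leq j\).
Let \(R_n\) be the event that row \(0\) lies on no accepted edge shorter
than \(n\), and let \(C_n\) be the same event for column \(n\).

A \emph{marking} \(\xi\) assigns marks to words. It induces marks on edges
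by giving \((i,j)\) the marks of \(x(i,j)\). Acceptance of \((i,j)\) then
depends only on the word \(x(i,j)\), so there is a set \(F^\xi\) such that
\((i,j)\) is accepted exactly when \(x(i,j)\in F^\xi\). If one word of
\(F^\xi\) were a proper prefix or suffix of another, then for a suitable
\(x\) two accepted edges would share a row or a column. Thus \(F^\xi\) is
fix-free, and
\begin{equation}
 A_n(F^\xi)=\PP(R_n\cap C_n).
 \label{eq:avail}
\end{equation}

\section{The Independent Model}

In this section there are no words. Each edge of length \(n\) receives a
primary mark with probability \(u_n\) and a secondary mark with probability
\(v_n\), all independently. Write \(\theta_n\) for the probability that
such an edge is marked, and put \(A_n^*=\PP(R_n\cap C_n)\).

Call a finitely supported nonnegative sequence \(\kappa=(\kappa_n)\), with
partial sums \(S_n\), \emph{admissible} if
\begin{equation}
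 S_\infty\leq0.752\qquad\text{and}\qquad
 \kappa_n\leq(1-S_{n-1})^2\quad\text{for all }n.
 \label{eq:admissible}
\end{equation}
Given such a sequence, we choose \(u_n,v_n\) so that an edge of length
\(n\) is accepted with probability \(\kappa_n\).

\subsection{Primary marks and negative dependence}

Let \(n_0\) be the least \(n\) with
\(\sum_{j\leq n}\kappa_j/(1-S_{j-1})>0.99\), or \(\infty\) if there is
none. Define
\begin{equation}
 p_n=\frac{\kappa_n}{1-S_{n-1}}\quad(n<n_0),\qquad
 p_{n_0}=0.99-\sum_{j<n_0}p_j,\qquad p_n=0\quad(n>n_0).
 \label{eq:p}
\end{equation}
Set \(u_n=p_n/(1-\sum_{j<n}p_j)\), and set \(v_n=0\) for \(n<n_0\). The
remaining \(v_n\) are chosen later.

Let \(\ell_i\) be the length of the shortest edge of row \(i\) with a
primary mark, or \(\infty\) if there is none. The \(\ell_i\) are
independent, with \(\PP(\ell_i=n)=p_n\). We say that row \(i\) \emph{aims}
at column \(i+\ell_i\). If \(\ell_i<\infty\), then \(\ell_i\leq n_0\), so
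\((i,i+\ell_i)\) is the shortest proposed edge of row \(i\).

Let \(U_n\) be the event that no row \(i>0\) aims at column \(n\). Then
\begin{equation}
 \PP(U_n)=\prod_{j<n}(1-p_j),\qquad\text{which equals }1-S_{n-1}
 \text{ for }n\leq n_0.
 \label{eq:U}
\end{equation}

\begin{lemma}[Negative dependence]
\label{lem:negative}
For any choice of \(v_n\), \(n\geq n_0\), the following hold.
\begin{enumerate}
\item \(C_n\subseteq U_n\), with equality for \(n\leq n_0\).
\item \(\PP(R_n\cap U_n)\geq\PP(R_n)\PP(U_n)\).
\item \(\PP(\bigcap_{j\in J}U_j^c)\leq\prod_{j\in J}\PP(U_j^c)\) for every
finite set \(J\) of positive integers.
\end{enumerate}
\end{lemma}

\begin{proof}
1) If row \(i>0\) aims at column \(n\), then either \((i,n)\) or a shorter
edge of column \(n\) is accepted. For \(n\leq n_0\), every proposed edge
shorter than \(n\) has the form \((i,i+\ell_i)\), which gives equality.

2) For \(0\leq i<n\), let \(\Lambda_i\) be the list of columns \(j<n\) for
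which \((i,j)\) is proposed. The accepted edges among these can be found
row by row, in decreasing order of \(i\): row \(i\) takes the smallest
column of \(\Lambda_i\) not yet taken, if there is one. The event \(R_n\)
says that all of \(\Lambda_0\) is taken by the rows \(i>0\).

Replacing some lists by empty lists can only shrink the set of taken
columns. Indeed, let \(T\subseteq T'\) be the taken sets in two runs just
before a row that has the same list in both. If the row takes \(j\) in the
first run, then either \(j\in T'\) or the row takes \(j\) in the second run
too. So the inclusion persists.

Conditioned on \(U_n\), the rows remain independent, and each row \(i>0\)
is conditioned not to aim at \(n\). A row that does aim at \(n\) has
\(\Lambda_i=\varnothing\). Hence the unconditioned lists are obtained from
the conditioned ones by emptying \(\Lambda_i\), for \(0<i<n\),
independently with probability \(p_{n-i}\). It follows that
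\(\PP(R_n)\leq\PP(R_n\mid U_n)\).

3) This is the balls-in-bins inequality~\cite{DR}. One can sample from the
law conditioned on \(U_j\) by redrawing \(\ell_i\) for each row \(i>0\)
aiming at \(j\), until it aims elsewhere. This destroys no event
\(U_{j'}^c\) with \(j'\ne j\). Thus \(U_j\) is nonnegatively correlated
with any intersection of such events, and \(U_j^c\) is nonpositively
correlated with it. Induct on \(|J|\).
\end{proof}

\subsection{Realizing an admissible sequence}

\begin{proposition}[Independent realization]
\label{prop:independent}
For every admissible \(\kappa\), the numbers \(v_n\) can be chosen so that,
for all \(n\), an edge of length \(n\) is accepted with probability
\(\kappa_n\), and
\begin{gather}
 \kappa_n\leq\theta_n\leq1500\kappa_n,\label{eq:theta}\\
 A_n^*\geq\min\{(1-S_{n-1})^2,\ 0.753-S_{n-1}\}.\label{eq:Astar}
\end{gather}
\end{proposition}

\begin{proof}
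We use induction on \(n\). Put \(S=S_{n-1}\). By the induction hypothesis
and translation invariance, \(\PP(R_n)=\PP(C_n)=1-S\).

\emph{Lengths \(n\leq n_0\).}
Lemma~\ref{lem:negative} gives \(A_n^*\geq(1-S)^2\). When \(v_n=0\), the
edge \((0,n)\) is accepted exactly when \(\ell_0=n\) and \(U_n\) holds.
This has probability \(p_n(1-S)\), which equals \(\kappa_n\) for \(n<n_0\).
For \(n=n_0\), the acceptance probability is an affine function of \(v_n\),
rising from \(p_n(1-S)\leq\kappa_n\) to \(A_n^*\geq\kappa_n\). So it equals
\(\kappa_n\) for some \(v_n\leq\kappa_n/A_n^*\).

\emph{Lengths \(n>n_0\).}
Put
\[
 y=\PP(U_n)=\prod_{j\leq n_0}(1-p_j),\qquad
 Z=U_n\setminus C_n,\qquad z=\PP(Z)=y-1+S.
\]
Then \(y\leq e^{-0.99}<0.372\), and Lemma~\ref{lem:negative} gives
\begin{equation}
 A_n^*\geq y(1-S)-\PP(R_n\cap Z).
 \label{eq:split}
\end{equation}
We show that \(S+A_n^*\geq0.753\). If \(y\leq0.325\), the trivial bound
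\(\PP(R_n\cap Z)\leq z\) yields \(S+A_n^*\geq1-yS>0.755\).

Now let \(0.325\leq y\leq0.372\), and put \(\delta=1/2-y\). The events
\(Z\) and \(U_j\) are determined by the marks in the rows \(i>0\). Given
those marks, the probability of \(R_n\) is at most
\[
 \alpha=1-\sum_{j\leq n_0}p_j\ind_{U_j}
       =0.01+\sum_{j\leq n_0}p_j\ind_{U_j^c},
\]
since row \(0\) is matched if it aims at a column \(j\) for which \(U_j\)
holds. By \eqref{eq:U}, the sum for \(\EE\alpha\) telescopes to
\(\EE\alpha=y\).

Write \(\exp(8p_j\ind_{U_j^c})=1+c_j\ind_{U_j^c}\) with \(c_j\geq0\), and
expand the product over \(j\). By Lemma~\ref{lem:negative}(3),
\(\EE e^{8\alpha}\) is at most its value for independent indicators.
Hoeffding's lemma~\cite{Hoeffding} states that
\(\EE e^{t(Y-\EE Y)}\leq e^{t^2p^2/8}\) when \(0\leq Y\leq p\). Together
with \(\ln(1/y)\geq\sum_j(p_j+p_j^2/2)\), it gives
\[
 \EE e^{8(\alpha-y)}\leq\exp\Bigl(8\sum_jp_j^2\Bigr)
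 \leq\exp\bigl(16(\ln(1/y)-0.99)\bigr).
\]
Since \(t_+\leq e^{8t}/(8e)\) and \(1-y=y+2\delta\),
\[
 \EE\bigl(\alpha-(1-y)\bigr)_+\leq\psi(y)\delta^2,\qquad
 \psi(y)=\frac{\exp\bigl(16(\ln(1/y)-0.99-\delta)\bigr)}{8e\delta^2}.
\]
The function \(\ln\psi\) is convex on \((0,1/2)\), and
\(\psi(0.325)<0.78\), \(\psi(0.372)<0.36\). Hence \(\psi(y)<0.8\), and
\[
 \PP(R_n\cap Z)\leq\EE[\alpha\ind_Z]\leq(1-y)z+0.8\delta^2.
\]
Substitute this and \(S=1-y+z\) in \eqref{eq:split}. The terms in \(z\)
cancel, leaving
\[
 S+A_n^*\geq1-y+y^2-0.8\delta^2=\tfrac34+0.2\delta^2>0.753,
\]
because \(\delta\geq0.128\).

In particular \(A_n^*\geq\kappa_n+0.001\). There are no primary marks of
length \(n\), so \((0,n)\) is accepted with probability \(v_nA_n^*\). Take
\(v_n=\kappa_n/A_n^*\).

\emph{Mark probabilities.}
In all cases \(A_n^*\geq0.001\), so \(v_n\leq1000\kappa_n\). Also
\(u_n\leq100p_n\leq100\kappa_n/0.248\). Accepted edges are marked, and
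\(\theta_n\leq u_n+v_n\). This proves \eqref{eq:theta}.
\end{proof}

\subsection{Overlapping edges}

Suppose that \(S_{L-1}\leq0.6\). Then
\(\sum_{n<L}\kappa_n/(1-S_{n-1})\leq\ln(1/0.4)<0.92\), so \(L\leq n_0\).
For \(a,b<L<a+b\), put \(h=a+b-L\), \(d=L-a\), and
\begin{equation}
 \rho_{ab}(\kappa)=\frac1{1-p_h}\prod_{c=1}^{h-1}
 \frac{1-p_c-p_{c+d}}{(1-p_c)(1-p_{c+d})}.
 \label{eq:rho}
\end{equation}

\begin{lemma}[Overlap ratios]
\label{lem:rho}
Let \(\kappa,\kappa'\) be admissible, each with \((L-1)\)st partial sum at
most \(0.6\). In the model for \(\kappa\), the edges \((0,a)\) and
\((L-b,L)\) are both accepted with probability
\(\kappa_a\kappa_b\rho_{ab}(\kappa)\). Moreover,
\begin{gather}
 e^{-6}\leq\rho_{ab}(\kappa)\leq\tfrac52,\qquad
 \Bigl|\ln\frac{\rho_{ab}(\kappa)}{\rho_{ab}(\kappa')}\Bigr|
 =O\Bigl(\sum_{n<L}|\kappa_n-\kappa_n'|\Bigr),\label{eq:rho-bounds}\\
 \sum_{a+b>L}\kappa_a\kappa_b\bigl(\rho_{ab}(\kappa)-1\bigr)\geq0,
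 \label{eq:rho-sum}
\end{gather}
where the implied constant is absolute and the sum is over \(a,b<L\).
\end{lemma}

\begin{proof}
An edge \((i,j)\) shorter than \(L\) is accepted exactly when row \(i\)
aims at \(j\) and no row strictly between \(i\) and \(j\) does. The two
events therefore share only the rows \(a-c\) with \(1\leq c\leq h\). Row
\(a-h=L-b\) must aim at \(L\), and then automatically misses \(a\). For
\(c<h\), row \(a-c\) must avoid the two lengths \(c\) and \(c+d\).
Comparison with the product of the two probabilities gives \eqref{eq:rho}.

Each factor of the product in \eqref{eq:rho} is at most \(1\), and
\(1-p_h\geq0.4\). The lower bound follows from \(1-t\geq e^{-3t}\) on
\([0,0.92]\) and \(\sum_c(p_c+p_{c+d})\leq1.84\). By \eqref{eq:p},
\(\sum_{n<L}|p_n-p_n'|\leq7\sum_{n<L}|\kappa_n-\kappa_n'|\). In
\(\ln\rho_{ab}\), each \(p_n\) occurs in at most five logarithms, whose
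arguments are at least \(0.08\). This proves \eqref{eq:rho-bounds}.

By Lemma~\ref{lem:negative}, \(\PP(R_L^c\cap C_L^c)\geq S_{L-1}^2\). The
left side is the sum over all \(a,b<L\) of the probability that both edges
are accepted. When \(a+b\leq L\), the two events involve disjoint sets of
rows and this probability is \(\kappa_a\kappa_b\). Subtracting these terms
gives \eqref{eq:rho-sum}.
\end{proof}

\section{Transfer to Words}

We now find a marking of words that imitates the independent model. The
error must not grow with the number of levels, and it must be small even
relative to rare acceptance events.

Put \(Q=q^m\). From here on, \(o(1)\) denotes a quantity bounded in
absolute value by a function of \(Q\) alone that tends to zero, and \(Q\)
is assumed to exceed a large absolute constant. Fix \(N\geq m\) and an
admissible sequence with
\begin{equation}
 \kappa_n\geq q^{-n/10}\quad(m\leq n\leq N),\qquad
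 \kappa_n=0\quad\text{otherwise}.
 \label{eq:dense}
\end{equation}
Take the mark probabilities of Proposition~\ref{prop:independent}. Fix also
a coloring of \(\X\) with at most three colors.

A \emph{site} is a row, a column, or a position of \(x\). The
\emph{level-\(n\) state} of a column records whether it lies on an accepted
edge of length at most \(n\). The state of a row records the same, and also
whether the row has a primary mark on an edge of length at most \(n\). The
state of a position is the color of its letter.

\begin{definition}
A \emph{level-\(n\) test} is a random variable
\[
 Y=\phi\prod_{f\in D}\frac{\ind\{f\text{ is accepted}\}}{\theta_{|f|}},
\]
where \(D\) is a set of at most two edges with lengths \(|f|\in[m,n]\), and
\(\phi\) is a \(\{0,1\}\)-valued function of the level-\(n\) states of a
finite set \(V\) of sites. Its \emph{size} is \(|V|+2|D|\).
\end{definition}

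Let \(\EE_\xi\) denote expectation over \(x\) when the marks are induced by
\(\xi\). Let \(\EE_*\) denote expectation in the independent model, with
\(x\) independent of the marks.

\begin{proposition}[Uniform transfer]
\label{prop:transfer}
There is a marking \(\xi\), with marks only on lengths in \([m,N]\), such
that every level-\(N\) test \(Y\) of size \(r\) satisfies
\[
 |\EE_\xi Y-\EE_*Y|=O(r^2/\log Q).
\]
The implied constant is absolute.
\end{proposition}

\begin{proof}
Put \(r_n=\frac1{10}\log_2q^n\), \(\epsilon_{m-1}=0\), and
\[
 \epsilon_n=(1+3\theta_n)\epsilon_{n-1}+2q^{-n/10}+2r_n^{-2}.
\]
Since \(\sum_n\theta_n\leq1500\),
\[
 \epsilon_n\leq e^{4500}\bigl(30Q^{-1/10}+400/\log_2Q\bigr).
\]
So we may assume \(\epsilon_n\leq1/16\) and \(r_n\geq4\). We define \(\xi\)
on \(\X^n\) for \(n=m,\ldots,N\) in turn, so that
\begin{equation}
 |\EE_\xi Y-\EE_*Y|\leq\epsilon_nr^2
 \quad\text{for all level-\(n\) tests of size \(r\)}.
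 \label{eq:induction}
\end{equation}
At level \(m-1\) the two models coincide. Assume \eqref{eq:induction} at
level \(n-1\), and let \(Y\) be a level-\(n\) test of size \(r\geq1\).

\emph{1) Averaging over the new marks.}
Let \(D'\) consist of the length-\(n\) edges in \(D\). Let \(\mathcal E\)
consist of \(D'\) and the length-\(n\) edges meeting a row or column of
\(V\). Then \(|\mathcal E|\leq r\).

Prescribe the marks \(\zeta\) on \(\mathcal E\). If an edge of \(D'\) is
unmarked, then \(Y=0\). Otherwise \(Y=\theta_n^{-|D'|}Y_\zeta\), where
\(Y_\zeta\) is a level-\((n-1)\) test. Its edge set is \(D\setminus D'\),
and its sites are those of \(V\) together with the ends of the marked edges
of \(\mathcal E\). Its size is at most \(r+J\), where \(J\) counts the
marked edges of \(\mathcal E\setminus D'\).

Let \(\bar Y\) be the average of \(Y\) over independent marks on
\(\mathcal E\). All edges of \(D'\) are marked with probability
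\(\theta_n^{|D'|}\), so \(\bar Y\) is a convex combination of the tests
\(Y_\zeta\). In this combination \(J\leq r\) and \(\EE J\leq r\theta_n\),
whence \(\EE(r+J)^2\leq(1+3\theta_n)r^2\). As \(\EE_*Y=\EE_*\bar Y\), the
induction hypothesis gives
\begin{equation}
 |\EE_\xi\bar Y-\EE_*Y|\leq(1+3\theta_n)\epsilon_{n-1}r^2.
 \label{eq:step1}
\end{equation}

\emph{2) Marking the words of length \(n\).}
Mark these words independently, with probabilities \(u_n\) and \(v_n\). By
\eqref{eq:theta} and \eqref{eq:dense}, both \(Y\) and \(\bar Y\) lie in
\([0,q^{n/5}]\). If \(x\) has distinct factors on the edges of
\(\mathcal E\), the average of \(Y\) over the new marking is \(\bar Y\).
Two distinct edges of length \(n\) carry equal factors with probability
exactly \(q^{-n}\), even if they overlap. Hence the mean of \(\EE_\xi Y\)
differs from \(\EE_\xi\bar Y\) by at most \(r^2q^{-4n/5}\).

Changing the marks of one word changes \(\EE_\xi Y\) by at most
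\(rq^{-4n/5}\). McDiarmid's inequality~\cite{McDiarmid} states that a
function of independent variables with bounded differences \(c_i\) deviates
from its mean by more than \(t\) with probability at most
\(2\exp(-2t^2/\sum c_i^2)\). Taking \(t=rq^{-n/10}\), we obtain
\begin{equation}
 |\EE_\xi Y-\EE_\xi\bar Y|\leq2r^2q^{-n/10}
 \label{eq:step2}
\end{equation}
outside an event of probability at most \(2\exp(-2q^{2n/5})\).

\emph{3) Small tests.}
Index each site by its integer and each edge of \(D\) by its row. Every
such object depends only on letters within distance \(n\) of its index.
Thus the function \(\xi\mapsto\EE_\xi Y\) is unchanged if we translate the
test, or shrink to \(2n+1\) any longer gap between consecutive indices.
Each object has one of at most \(n+3\) types, and each site has at most
four states. The tests of size at most \(r_n\) therefore give at most
\[
 \bigl((n+4)(2n+2)\bigr)^{r_n}\,2^{4^{r_n}}=\exp\bigl(O(q^{n/5})\bigr)
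\]
different deviation events. Since \(q^n\geq Q\) is large, a union bound
provides a marking of \(\X^n\) for which \eqref{eq:step2} holds for all of
these tests. Together with \eqref{eq:step1}, this proves
\eqref{eq:induction} for \(r\leq r_n\).

\emph{4) Large tests.}
Let \(r>r_n\). Accepted edges are marked, so \(0\leq\EE_*Y\leq1\).
Replacing \(\phi\) by \(1\) and \(V\) by \(\varnothing\) gives a test of
size at most \(4\) that dominates \(Y\). By step 3,
\(0\leq\EE_\xi Y\leq1+16\epsilon_n\leq2\). The difference of the two
expectations is thus at most \(2\leq2r^2/r_n^2\leq\epsilon_nr^2\).
\end{proof}

\begin{corollary}[Auxiliary code]
\label{cor:auxiliary}
Under \eqref{eq:dense}, there is a fix-free code \(F'\) with lengths in
\([m,N]\) that has the following properties. Let \(E\) be any event
determined by the colors of at most \(1200\) letters of \(x\).
\begin{enumerate}
\item For \(m\leq a\leq N\),
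\(\ \PP(x(0,a)\in F',\,E)=\kappa_a\bigl(\PP(E)+o(1)\bigr)\).
\item If \(L\leq N\), \(S_{L-1}\leq0.6\), and \(m\leq a,b<L<a+b\), then
\[
 \PP\bigl(x(0,a)\in F',\ x(L-b,L)\in F',\ E\bigr)
 =\kappa_a\kappa_b\bigl(\rho_{ab}(\kappa)\PP(E)+o(1)\bigr).
\]
\item For every \(n>N\), \(\ A_n(F')=A_n^*+o(1)\).
\end{enumerate}
\end{corollary}

\begin{proof}
Take \(F'=F^\xi\). For the first two claims, apply
Proposition~\ref{prop:transfer} with \(\phi=\ind_E\) and
\(D=\{(0,a)\}\) or \(D=\{(0,a),(L-b,L)\}\), and use \eqref{eq:theta} and
Lemma~\ref{lem:rho}. For the third, use \eqref{eq:avail} and the test
formed from row \(0\) and column \(n\).
\end{proof}

\section{The Critical Length}

An approximate construction suffices if we can ask for slightly more words
than are needed at every length. We show that this is possible except at
one length, and then make room at that length exactly.

\subsection{Padding}

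Assume \eqref{eq:hyp}, let \(\lambda\) be the largest prescribed length,
and put \(\eta=10^{-4}\). Define
\begin{equation}
 \tilde\kappa_n=(1+\eta)k_n+q^{-n/10}\quad(m\leq n\leq\lambda),\qquad
 \tilde\kappa_n=0\quad\text{otherwise},
 \label{eq:padding}
\end{equation}
with partial sums \(\tilde S_n\). Since
\(\sum_{n\geq m}q^{-n/10}\leq15Q^{-1/10}\), for large \(Q\) we have
\begin{equation}
 K_n\leq\tilde S_n\leq K_n+\eta<0.752.
 \label{eq:close}
\end{equation}

Suppose throughout this section that \(\tilde\kappa\) is not admissible.
The \emph{critical length} \(L\) is the least \(n\) with
\(\tilde\kappa_n>(1-\tilde S_{n-1})^2\). Put
\[
 \kappa_n=\tilde\kappa_n\quad(n<L),\qquad
 \kappa_L=(1-\tilde S_{L-1})^2,\qquad \kappa_n=0\quad(n>L).
\]
This sequence is admissible, and
\begin{equation}
 \tfrac34+\bigl(S_{L-1}-\tfrac12\bigr)^2=S_L<\tilde S_L<0.752.
 \label{eq:critical}
\end{equation}
Hence \(S_{L-1}<0.55\) and \(\kappa_L>0.2\), so \eqref{eq:dense} holds with
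\(N=L\).

Let \(\X_0=\{0,\ldots,\lfloor q/2\rfloor-1\}\), and use the color classes
\(\{0\}\), \(\X_0\setminus\{0\}\), and \(\X\setminus\X_0\). Let \(F'\) be
the code given by Corollary~\ref{cor:auxiliary}.

\subsection{Aligned positions}

The sum in \eqref{eq:identity} must be made essentially nonnegative. Its
natural scale is
\[
 W=\sum_{a,b<L<a+b}k_ak_b.
\]
We shall gain a fixed multiple of \(W\) by biasing two letters of each
codeword. The next lemma selects their positions.

\begin{lemma}[Alignment]
\label{lem:align}
There are positions \(\sigma(a),\tau(a)\in\{1,\ldots,a\}\), for \(a<L\),
with the following property. Call \((a,b)\) \emph{aligned} if
\(\sigma(a)=L-b+\tau(b)\). Then aligned pairs satisfy \(a+b>L\), and the
sum of \(k_ak_b\) over them is at least \(W/4\).
\end{lemma}

\begin{proof}
The first claim follows from \(a\geq\sigma(a)\geq L-b+1\). For the second,
assume \(W>0\) and put \(T(t)=\sum_{t\leq a<L}k_a\). Let \(t_0\) be the
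largest \(t\) with \(T(t)>0\). Let \(t_{j+1}\) be the largest \(t\geq1\)
with \(T(t)\geq2T(t_j)\), for as long as one exists. Define \(\sigma(a)\)
to be the largest \(t_j\leq a\), or \(1\) if there is none. The lengths
\(a\) with \(\sigma(a)=t_j\) have total mass at least \(T(t_j)/2\).

Fix \(b\). If \(L-b+1>t_0\), then \(T(L-b+1)=0\), and we set
\(\tau(b)=1\). Otherwise let \(t_j\) be the smallest member of the sequence
with \(t_j\geq L-b+1\), and set \(\tau(b)=t_j-(L-b)\). By construction
\(T(L-b+1)<2T(t_j)\). So the lengths aligned with \(b\) have mass at least
\(T(L-b+1)/4\). Multiply by \(k_b\) and sum over \(b\).
\end{proof}

\subsection{Biased thinning}

\begin{proposition}[Exact room at the critical length]
\label{prop:thinning}
There is a subset \(G\subseteq F'\) with exactly \(\mu_a\) words of each
length \(a<L\), and no other words, such that \(A_L(G)\geq k_L\).
\end{proposition}

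\begin{proof}
Put \(\beta=\eta/4\) and \(M=10^{15}\). Only lengths \(a<L\) with
\(\mu_a>0\) are considered below.

\emph{1) Weights.}
Define \(\chi=1\) on \(\X_0\) and
\(\chi=-\lfloor q/2\rfloor/\lceil q/2\rceil\) on \(\X\setminus\X_0\). Then
\(|\chi|\leq1\), \(\EE\chi=0\), and \(\EE\chi^2\geq1/2\).

Call \(a\) \emph{exceptional} if \(\mu_a<M\) and \(h=2a-L\) satisfies
\(1<q^h\leq M^3\). Otherwise call it \emph{ordinary}. For ordinary \(a\)
and \(w\in\X^a\), put
\[
 \omega_a(w)=1+\beta\chi(w_{\sigma(a)})+\beta\chi(w_{\tau(a)}).
\]
For exceptional \(a\), let \(I_a\) consist of the first \(h\) positions,
the last \(h\) positions, \(\sigma(a)\), and \(\tau(a)\). Put
\[
 \omega_a(w)=q^{|I_a|}\,\ind\{w_i=0\text{ for all }i\in I_a\}.
\]
Here \(q^{|I_a|}\leq q^{4h}\leq M^{12}\), so \(|I_a|\leq600\). Every weight
has mean one. Moreover,
\begin{equation}
 \EE\bigl[\omega_a(x(0,a))\,\omega_b(x(L-b,L))\bigr]\geq
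 \gamma_{ab}:=1+\tfrac12\beta^2\ind\{(a,b)\text{ is aligned}\}.
 \label{eq:gain}
\end{equation}
To see this, let \(j\) count the coincidences in \(x\) between the
positions used by the two weights, with multiplicity if \(\sigma=\tau\) at
an ordinary length. Then \(j\geq1\) for an aligned pair. The expectation
equals \(1+j\beta^2\EE\chi^2\), \(1+j\beta\), or \(q^j\), according as
none, one, or both of the lengths are exceptional.

\emph{2) Sampling.}
Divide the support of \(\omega_a\) into cells on which \(\omega_a\) is
constant. For ordinary \(a\), classify words by which of
\(w_{\sigma(a)},w_{\tau(a)}\) lie in \(\X_0\). This gives at most four
nonempty cells, each of density at least \(1/9\). For exceptional \(a\),
use a single cell, of density at least \(M^{-12}\).

For a cell \(\Gamma\) of density \(d_\Gamma\), put
\(\nu_\Gamma=\mu_ad_\Gamma\omega_a(\Gamma)\). These numbers sum to
\(\mu_a\). By Corollary~\ref{cor:auxiliary}(1),
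\[
 |F'\cap\Gamma|=(1+o(1))\,d_\Gamma\bigl((1+\eta)\mu_a+q^{9a/10}\bigr)
 \geq\nu_\Gamma+1.
\]
The inequality holds because \(\omega_a\leq1+\eta/2\) in the ordinary case
and \(\nu_\Gamma<M\) in the exceptional case.

Choose random integers
\(N_\Gamma\in\{\lfloor\nu_\Gamma\rfloor,\lceil\nu_\Gamma\rceil\}\) with
means \(\nu_\Gamma\) and sum \(\mu_a\). For instance, cut \([0,\mu_a)\)
into intervals of lengths \(\nu_\Gamma\), and count in each the points of a
uniformly shifted copy of \(\mathbb Z\). Put a uniformly random
\(N_\Gamma\)-subset of \(F'\cap\Gamma\) into \(G\). Do this independently
for different lengths. A word \(w\in F'_a\) is retained with probability
\begin{equation}
 \pi(w)=(1+o(1))\,\omega_a(w)\,k_a/\kappa_a.
 \label{eq:pi}
\end{equation}

Words of different lengths are retained independently. If \(\mu_a\geq M\),
then \(\nu_\Gamma\geq M/18\) for every cell. Two distinct words
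\(w\in F'\cap\Gamma\) and \(w'\in F'\cap\Gamma'\) of length \(a\) are then
both retained with probability at least
\begin{equation}
 \frac{(\nu_\Gamma-2)(\nu_{\Gamma'}-2)}{|F'\cap\Gamma|\,|F'\cap\Gamma'|}
 \geq(1-72/M)\,\pi(w)\pi(w').
 \label{eq:pair}
\end{equation}
The last bound holds trivially for \(w=w'\) as well.

\emph{3) Overlaps.}
Let \(\kappa^\circ_n=(1+\eta)k_n\) for \(n<L\), and \(\kappa^\circ_n=0\)
otherwise. This sequence is admissible because
\(\kappa^\circ\leq\kappa\). Write
\(\rho^\circ_{ab}=\rho_{ab}(\kappa^\circ)\). By \eqref{eq:rho-bounds} and
\eqref{eq:padding}, \(\rho_{ab}(\kappa)=(1+o(1))\rho^\circ_{ab}\). We claim
that, for \(a+b>L\),
\begin{equation}
 \EE B_{ab}(G)\geq(1-73/M)\,k_ak_b\,\rho^\circ_{ab}\,\gamma_{ab},
 \label{eq:B}
\end{equation}
unless \(a=b\), \(\mu_a<M\), and \(q^{2a-L}>M^3\).

First let \(a\ne b\) or \(\mu_a\geq M\). The product of weights in
\eqref{eq:gain} is a combination, with bounded coefficients, of at most
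\(16\) events allowed in Corollary~\ref{cor:auxiliary}. Part (2) of that
corollary, with \eqref{eq:pi} and \eqref{eq:pair}, gives
\[
 \EE B_{ab}(G)\geq(1-72/M)(1-o(1))\,k_ak_b
 \bigl(\rho_{ab}(\kappa)\gamma_{ab}-o(1)\bigr).
\]
Since \(\rho_{ab}(\kappa)\geq e^{-6}\), this implies \eqref{eq:B} for large
\(Q\).

Next let \(a=b\) be exceptional. Every word of \(G_a\) begins and ends with
\(h\) zeros, so every ordered pair of them overlaps to form a word of
length \(L\). Thus \(B_{aa}(G)=\mu_a^2q^{-L}=q^hk_a^2\geq2k_a^2\). For
\(Q>M^3\) we have \(h<m\), so \(\rho^\circ_{aa}=1\) by \eqref{eq:rho}.
Again \eqref{eq:B} holds.

For the excluded pairs we use only \(B_{aa}(G)\geq0\). The right sides of
\eqref{eq:B} for these pairs total at most
\[
 5M^2\sum_{a:\ q^{2a-L}>M^3}q^{-2a}\leq\frac7M\,q^{-L}<q^{-L}.
\]

\emph{4) Integrality.}
Applying \eqref{eq:rho-sum} to \(\kappa^\circ\) and dividing by
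\((1+\eta)^2\) gives \(\sum_{a+b>L}k_ak_b\rho^\circ_{ab}\geq W\). By
Lemma~\ref{lem:align} and \(\rho^\circ_{ab}\geq e^{-6}\),
\[
 \EE\sum_{a+b>L}B_{ab}(G)
 >\Bigl(1-\frac{73}M\Bigr)\Bigl(1+\frac{e^{-6}\beta^2}8\Bigr)W-q^{-L}
 \geq W-q^{-L},
\]
because \(e^{-6}\beta^2/8>10^{-13}\). By \eqref{eq:identity} and
\eqref{eq:hyp}, some outcome \(G\) therefore satisfies
\[
 q^LA_L(G)>q^L(1-K_{L-1})^2-1\geq\mu_L-1.
\]
The left side is an integer, so it is at least \(\mu_L\).
\end{proof}

\section{Proof of the Main Result}

It remains to fill the critical layer and to check that enough room is left
beyond it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define \(\tilde\kappa\) by \eqref{eq:padding}. If it is admissible, apply
Corollary~\ref{cor:auxiliary} to it with \(N=\lambda\). For
\(m\leq n\leq\lambda\) we get
\(K(F'_n)=(1+o(1))\tilde\kappa_n\geq k_n\). Deleting surplus words gives
the required code.

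Otherwise take \(L,\kappa,F'\) as in Section~V, and \(G\) from
Proposition~\ref{prop:thinning}. At least \(\mu_L\) words of length \(L\)
are available for \(G\). They include all of \(F'_L\), since
\(G\subseteq F'\) and \(F'\) is fix-free. Choose \(\mu_L\) of them, using
as many words of \(F'_L\) as possible, and call this layer \(F_L\). By
\eqref{eq:hyp} and \eqref{eq:close},
\[
 k_L-\kappa_L\leq(1-K_{L-1})^2-(1-\tilde S_{L-1})^2\leq2\eta.
\]
As \(K(F'_L)=\kappa_L+o(1)\), it follows that
\(K(F_L\setminus F')\leq2\eta+o(1)\).

We add the longer layers in increasing order. Let \(n>L\), and let \(F\) be
the code built so far, with the prescribed number of words at every length
below \(n\). Then
\[
 K(F\setminus F')\leq2\eta+o(1)+K_{n-1}-K_L.
\]
By \eqref{eq:close} and \eqref{eq:critical},
\(3/4\leq S_L\leq K_L+\eta\). Hence \eqref{eq:Astar} and
Corollary~\ref{cor:auxiliary}(3) give
\(A_n(F')\geq0.753-K_L-\eta-o(1)\). Now \eqref{eq:stability} yields
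\begin{align*}
 A_n(F)&\geq0.753+K_L-5\eta-o(1)-2K_{n-1}\\
       &\geq1.503-6\eta-o(1)-2K_{n-1}\\
       &\geq2(0.751-K_{n-1})\geq k_n.
\end{align*}
So we can add \(\mu_n\) available words of length \(n\), chosen
arbitrarily. Every error term is bounded by a function of \(Q=q^m\) alone,
so a single threshold \(Q_0\) serves for all alphabets and distributions.
\end{proof}

\paragraph*{Construction procedure}
The proof builds the code as follows.
\begin{enumerate}
\item Pad the distribution by \eqref{eq:padding}, and truncate it at the
critical length if there is one.
\item Compute the mark probabilities of
Proposition~\ref{prop:independent}. Mark the words level by level as in
Proposition~\ref{prop:transfer}, obtaining \(F'\).
\item If there is no critical length, discard surplus words and stop.
Otherwise thin the layers below \(L\) as in
Proposition~\ref{prop:thinning}.
\item Fill length \(L\), preferring words of \(F'\). Fill all longer
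lengths greedily.
\end{enumerate}

\begin{remark}[Sharpness]
\label{rem:sharp}
The example of~\cite{ABK,HK} applies in our range. With only two lengths
\(m\) and \(L\geq2m\), identity \eqref{eq:identity} shows that
\(k_L\leq(1-k_m)^2\) is necessary. Take \(\mu_m=\lfloor q^m/2\rfloor\) and
\(\mu_L=q^L(1-k_m)^2+1\). No fix-free code exists, although the Kraft sum
is at most \(3/4+2q^{-2m}\). Thus the quadratic condition in
\eqref{eq:hyp} cannot be dropped, and no constant above \(3/4\) is
sufficient by itself. We have not optimized the number \(0.751\).
\end{remark}

\begin{remark}[Infinite codes]
Theorem~\ref{thm:main} also holds when infinitely many \(\mu_n\) are
nonzero. Every finite truncation is realizable, and each has finitely many
realizations, so K\H{o}nig's lemma applies.
\end{remark}

\section{Conclusion}

The \(3/4\) conjecture holds for any number of codeword lengths once
\(q^m\) exceeds an absolute constant. This settles it for all but finitely
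many alphabet sizes. In view of~\cite{GS}, a counterexample would need a
bounded alphabet, a codeword of bounded length, and at least four distinct
lengths.

That case remains open. The estimates of Section~III involve no alphabet,
but the later steps need repeated factors to be rare and each level to
contain many words. Both fail for short words over a small alphabet.
Removing the hypothesis \(q^m\geq Q_0\) appears to require an exact
counterpart of Lemma~\ref{lem:negative} for such words.

\end{document}
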